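\documentclass{amsart}

\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\makeatletter
\renewcommand{\paragraph}{\@startsection{paragraph}{4}%
  {\normalparindent}{\z@}{-\fontdimen2\font}%
  {\normalfont\bfseries}}
\makeatother
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\tV}{\widetilde V}
\newcommand{\sech}{\operatorname{sech}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Large-data rigidity for generalized KdV]{Large-Data Rigidity of Harmonically Concave Solutions of the Generalized Korteweg--de Vries Equation}
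\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
A Liouville theorem is proved for the focusing generalized Korteweg--de Vries equation, with no smallness and no closeness to a soliton. A bounded, nonvanishing entire solution whose reciprocal is convex in space must be a solitary wave. A Moutard transformation generated by the solution makes the derivative of this reciprocal an exact virial weight, for any nonlinearity. Rightward motion, exponential decay and smoothness are derived from the convexity. For power nonlinearities, a hump of an arbitrary bounded solution approaches the soliton family exactly when its limit profiles have convex reciprocals.
\end{abstract}

\maketitle

\section{Introduction}
The long-time behavior of a Korteweg--de Vries wave is governed by the part of it that does not disperse. Limits taken along a persistent hump are solutions defined for all time, and soliton resolution depends on identifying them. The Liouville problem asks when such a solution must be a solitary wave. Near a soliton the answer comes from the linearized equation, and in the integrable cases from inverse scattering. For large solutions of a nonintegrable equation, such as the quartic one, neither tool applies and the problem is open.

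Some hypothesis is needed in general, because the modified KdV equation has breathers \cite{Wadati}. This paper solves the problem under a single condition on the shape of the hump. The condition does not refer to a soliton and does not limit the mass or the power. The proof lets the solution supply both the virial weight and the variable to which that weight is applied.

\paragraph{The equation and the class of profiles.}
We study
\begin{equation}\label{gkdv}
 u_t+(u_{xx}+f(u))_x=0,\qquad f\in C^\infty(\R),\qquad f(0)=f'(0)=0,
\end{equation}
and write $F(s):=\int_0^sf$. The equation is called \emph{focusing} if $f>0$ on $(0,\infty)$. The model case is $f(u)=u^p$ with an integer $p\ge2$. A \emph{soliton profile} is a positive $Q\in H^1(\R)$ satisfying
\[
 Q''+f(Q)=cQ\qquad\text{for some }c>0,
\]
and $Q(x-ct)$ is the corresponding \emph{solitary wave}. A \emph{bounded solution} on an interval $J$ is a distributional solution in $L^\infty(J;H^1(\R))$. It is \emph{entire} if $J=\R$.

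Our class of profiles is
\[
 \cC:=\bigl\{v\in H^1(\R)\setminus\{0\}:\ v\ge0,\quad 1/v:\R\to(0,\infty]\text{ is convex}\bigr\}.
\]
Its elements are called harmonically concave. Up to normalization, the integrable ones are densities of convex measures on the line, the widest class in Borell's scale \cite{Borell}. Elements of $\cC$ may have compact support, or may decay as slowly as $1/|x|$. For $f(u)=u^p$ every soliton profile satisfies
\begin{equation}\label{strict}
 Q^3(1/Q)''=cQ^2+\frac{p-3}{p+1}Q^{p+1}\ge\frac c2Q^2.
\end{equation}
Hence $\cC$ contains all $v$ with $|\partial_x^j(v-Q)|\le\varepsilon Q$ for $j\le2$ and small $\varepsilon$. Log-concavity has no such stability, since $(\log Q)''\to0$ at infinity.

The rigidity statement reads as follows.
\begin{theorem}\label{main}
Let $u$ be a bounded entire solution of \eqref{gkdv} with $u(t)\in\cC$ for all $t$. Assume one of the following conditions.
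\begin{enumerate}
\item[(a)] The equation is focusing and $\inf_t\|u(t)\|_\infty>0$.
\item[(b)] There are $a,C>0$ and a function $x:\R\to\R$ such that
\begin{equation}\label{loc}
 u(t,x)\le Ce^{-a|x-x(t)|}\qquad\text{on }\R^2.
\end{equation}
\end{enumerate}
Then $u$ is a solitary wave.
\end{theorem}

In case (a) nothing is assumed about the motion or the decay of the hump. In case (b) the nonlinearity is arbitrary. The next result applies to solutions that change sign, radiate, and have other humps elsewhere.

\begin{theorem}\label{asymp}
Let the equation be focusing, let $u$ be a bounded solution on $[0,\infty)$, and let $\rho:[0,\infty)\to\R$ be Lipschitz. Let $\cK$ be the set of weak $H^1$ limits of $u(t_n,\rho(t_n)+\cdot)$ along sequences $t_n\to\infty$. If $\cK\subset\cC$, then every element of $\cK$ is a soliton profile. For $f(u)=u^p$ the converse also holds.
\end{theorem}

Slightly below the endpoint of Borell's scale, the a priori bounds can be dropped as well. Maximal $H^1$ solutions are understood in the sense of the local theory \cite{KPV,MM08}. We use only that they conserve $\int(u_x^2-2F(u))$ and that their $H^1$ norm is unbounded near a finite endpoint of the lifespan.

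\begin{corollary}\label{cor}
Let the equation be focusing and let $0<\gamma<1$. If a nonzero maximal $H^1$ solution is nonnegative and $u(t)^{-\gamma}$ is convex throughout its lifespan, then it is a solitary wave.
\end{corollary}

These results do not settle the unrestricted Liouville problem. For the quartic equation, for example, it remains open for sign-changing solutions and for positive solutions outside $\cC$.

\paragraph{Earlier rigidity results.}
Martel and Merle proved the Liouville theorem near a soliton for the critical and subcritical powers \cite{MM00,MM01}, and later for general nonlinearities \cite{MM08}. Martel \cite{Martel} found the virial identity for the dual linearized equation, with weight $-Q'/Q$, on which the last of these works rests. For large data, Laurent and Martel \cite{LM} showed that $L^2$-compact solutions moving to the right are smooth and exponentially localized. Friederich \cite{Friederich} extended the rigidity theory to neighborhoods of multi-solitons and classified nondispersive solutions in the integrable cases. Tao \cite{Tao} excluded strongly localized solutions of the defocusing equation. Mu\~noz and Ponce \cite{MP} excluded breathers for several classes of nonlinearities.

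The most recent progress concerns the power $p=5$. Zhang, Liu and Li \cite{ZLL} showed that no nonzero solution below the ground-state mass is compact modulo symmetries, and they classified the dynamics at that mass. The preprint \cite{Near} reaches masses slightly above it. Those theorems have no shape hypothesis, but they restrict the mass and the power. Theorem~\ref{main} restricts neither.

\paragraph{The large-data obstacles.}
Both $u$ and $u_{xx}+f(u)$ solve the linear equation
\[
 \varphi_t+\varphi_{xxx}+f'(u)\varphi_x=0,
\]
and $u$ is a solitary wave when they are proportional. The potential $f'(u)$ is large and depends on time, so there is no reference operator whose spectrum could be used. A Kato identity \cite{Kato} with a prescribed weight produces the indefinite term $(f'(u)\times\text{weight})_x$. Moreover, the weight has to follow a hump whose position, height and speed are all unknown.

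\paragraph{The transformed variable and the choice of weight.}
On the set where $u>0$, put
\begin{equation}\label{gz}
 g:=\frac1u,\qquad z:=u_{xx}+f(u)-\frac{u_x^2+2F(u)}u.
\end{equation}
The function $z$ vanishes on every solitary wave, whatever its speed, so no modulation is required. We show that $g$ and $z$ solve one and the same linear equation, with potential $f'(u)+6(\log u)_{xx}$. Then $g_x$ solves the adjoint equation, and the potential cancels from the Kato identity with weight $g_x$. What remains is
\begin{equation}\label{key}
 \frac d{dt}\int g_xz^2\,dx=-3\int g_{xx}z_x^2\,dx .
\end{equation}

The change of potential is the Moutard transformation of the BKP Lax operator; see \cite{AN,Nimmo}. It is applied here to a nonintegrable flow, with the solution itself as seed. Darboux transformations at a fixed soliton were combined with virial estimates in \cite{KMM}, and a nonlinear conjugation was used for a self-dual Schr\"odinger equation in \cite{KKO}. Virial weights built from the solution appear in \cite{ZLL}.

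\paragraph{Localization and closure.}
Convexity of $1/u$ gives only the decay $1/|x|$, while $g_x$ is unbounded. We first select a center as the root of a truncated first moment, and read off the sign of its velocity from the equation. A root selection of this kind fixes the Morawetz radius in \cite{SZ,CH}. Since the center moves to the right, the monotonicity argument of \cite{MM00,LM} gives exponential decay, and smoothness follows. Monotonicity of the two flanks then bounds each derivative of $u$ by a power of $u$ close to one. This justifies \eqref{key}. Its equality case identifies the limits at $t=\pm\infty$, and then the solution itself.

\paragraph{Conventions.}
Integrals without limits are over $\R$. For a bounded solution, $u_t\in L^\infty H^{-2}$. By interpolation we may therefore take $u$ uniformly continuous in time with values in $L^2\cap L^\infty$. We set
\[
 B:=\sup_t\|u(t)\|_{H^1},\qquad M:=\int u^2,
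\]
so that $\|u(t)\|_\infty\le B$. Constants may depend on $f$ and on the solution, but not on time. A nonzero pointwise limit in $H^1$ of elements of $\cC$ belongs to $\cC$, because the convexity inequality passes to the limit in $(0,\infty]$.

\paragraph{Organization.}
Section~2 constructs the moving center, and Section~3 proves decay and regularity. Section~4 contains the monotonicity formula and its equality case. Section~5 proves the three results above.

\section{Concave Profiles and a Moving Center}
\subsection{Tails and local mass}
Let $v\in\cC$ attain its maximum $\alpha$ at $x_0$. Since $1/v$ is convex, $v$ is nondecreasing to the left of $x_0$ and nonincreasing to the right. Its tails obey a comparison between scales.

\begin{lemma}\label{tails}
Let $\ell\ge4\|v\|_2^2/\alpha^2$. Then $v(x_0\pm\ell)\le\alpha/2$, and
\begin{align}
 s'v(x_0\pm s')&\le2s\,v(x_0\pm s),&&\ell\le s\le s',\label{compare}\\
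 v(x_0+s)&\le\alpha\ell/|s|,&&s\ne0.\label{decay1}
\end{align}
\end{lemma}
\begin{proof}
If $v(x_0\pm\ell)>\alpha/2$, monotonicity gives $\|v\|_2^2>\ell\alpha^2/4$, which is false. Put $G(s):=1/v(x_0\pm s)$, so that $G(s)\ge2G(0)$ for $s\ge\ell$. If $G(s)=\infty$, both sides of \eqref{compare} vanish. Otherwise convexity gives
\[
 G(s)\le\frac s{s'}G(s')+G(0)\le\frac s{s'}G(s')+\frac12G(s),
\]
which is \eqref{compare}. Taking $s=\ell$ proves \eqref{decay1} outside $[-\ell,\ell]$. Inside this interval it follows from $v\le\alpha$.
\end{proof}

We also need the local mass law at the regularity of bounded solutions.
\begin{lemma}\label{masslaw}
Let $u$ be a bounded solution. Let $\psi$ be smooth and bounded together with its derivatives, and let $Y$ be a $C^1$ function of time. With $\psi$ evaluated at $x-Y(t)$,
\begin{equation}\label{localmass}
 \frac d{dt}\int u^2\psi=\int u^2(\psi'''-\dot Y\psi')-3\int u_x^2\psi'+2\int(uf(u)-F(u))\psi'
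\end{equation}
in integrated form. In particular $M$ is constant.
\end{lemma}
\begin{proof}
The spatial mollification $u^\varepsilon$ solves $u^\varepsilon_t+u^\varepsilon_{xxx}=-(f(u)_x)^\varepsilon$. Multiplying by $2u^\varepsilon\psi$ gives \eqref{localmass} for $u^\varepsilon$, with last term $-2\int u^\varepsilon\psi(f(u)_x)^\varepsilon$. Since $u_x,f(u)_x\in L^\infty L^2$, every term converges. Finally $u\,f(u)_x=(uf(u)-F(u))_x$.
\end{proof}

\subsection{Selection of the center}
A profile in $\cC$ need not be integrable, so its first moment has to be truncated. By \eqref{compare}, the truncation error is smaller than the main term by a logarithm.

\begin{proposition}\label{center}
In case \textup{(a)} of Theorem~\ref{main} there are $c_0,C>0$ and $X\in C^1(\R)$ such that
\begin{equation}\label{centerbounds}
 \dot X(t)\ge c_0,\qquad u(t,X(t)+s)\le\frac C{1+|s|}\qquad(t,s\in\R).
\end{equation}
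\end{proposition}
\begin{proof}
\emph{1. Uniform bounds on the profile.} Let $x(t)$ be a maximum point of $u(t)$. Put
\[
 v(s):=u(t,x(t)+s),\qquad\alpha_0:=\inf_t\|u(t)\|_\infty,\qquad\ell:=\max\{1,4M/\alpha_0^2\}.
\]
Lemma~\ref{tails} applies with this $\ell$ at every time. Since $|v(s)-v(0)|\le B|s|^{1/2}$, we have $v\ge\alpha_0/2$ for $|s|\le\alpha_0^2/(4B^2)\le1$. The equation is focusing, so
\begin{equation}\label{flower}
 \int_{|s|\le1}f(v)\,ds\ge b_0>0,\qquad0\le f(v)\le Cv^2,
\end{equation}
with $b_0$ independent of $t$.

Let $L\ge\max\{16,\ell^4\}$, and define
\[
 A:=\int_{|s|\le L/2}v\,ds,\qquad\theta:=\sqrt L\,\bigl(v(\sqrt L)+v(-\sqrt L)\bigr).
\]
For $\ell\le s\le\sqrt L$, \eqref{compare} gives $v(s)+v(-s)\ge\theta/(2s)$. Thus $A\ge\frac18\theta\log L$. A second use of \eqref{compare} gives $|s|v(s)\le2\theta\le16A/\log L$ for $|s|\ge\sqrt L$. Consequently
\begin{equation}\label{loggain}
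 \int_{L/2\le|s|\le3L}v\,ds\le\frac{CA}{\log L},\qquad
 \int_{|s|\le L/2}|s|v\,ds\le\frac{CLA}{\log L},
\end{equation}
with an absolute constant $C$.

\emph{2. A unique root.} Fix $\phi\in C_c^\infty(-2,2)$ with $\phi(s)=s$ on $[-1,1]$. Put $\phi_L(s):=L\phi(s/L)$ and
\[
 G(t,X):=\int u(t,x)\phi_L(x-X)\,dx.
\]
By the equation, $G$ is $C^1$ and $\partial_tG=\int\bigl(u\phi_L'''+f(u)\phi_L'\bigr)$. Let $X=x(t)+\sigma$ with $|\sigma|\le L/2$. Then $\phi_L(s-\sigma)$ equals $s-\sigma$ for $|s|\le L/2$ and vanishes for $|s|\ge3L$. From \eqref{loggain}, \eqref{flower} and \eqref{decay1},
\begin{align*}
 G&=-\sigma A+O(LA/\log L),\\
 \partial_XG&=-A+O(A/\log L),\\
 \partial_tG&\ge b_0-CL^{-1}-CL^{-3/2}.
\end{align*}
Fix a large $L\ge16B\ell/\alpha_0$, independent of $t$. Then $G(t,\cdot)$ has exactly one zero $X(t)$ in $|X-x(t)|\le L/2$. This zero satisfies $|X(t)-x(t)|\le L/8$, and there
\[
 A/2\le-\partial_XG\le2A,\qquad\partial_tG\ge b_0/2.
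\]

\emph{3. The velocity of the root.} If $t'$ is close to $t$, then $u(t',x(t))\ge\alpha_0/2$. By \eqref{decay1},
\[
 |x(t')-x(t)|\le2B\ell/\alpha_0\le L/8.
\]
The implicit function theorem gives a $C^1$ branch of zeros through $(t,X(t))$. This branch stays within $L/2$ of $x(t')$, so it coincides with $X(t')$. Hence $X\in C^1$. Since $A\le\sqrt{LM}$,
\[
 \dot X=-\frac{\partial_tG}{\partial_XG}\ge\frac{b_0}{4\sqrt{LM}}=:c_0.
\]
The second bound in \eqref{centerbounds} follows from \eqref{decay1}, $u\le B$ and $|X-x|\le L/8$.
\end{proof}
The hump therefore outruns the linear waves, all of which travel to the left. This improves its decay.

\section{Localization and Regularity}
\subsection{Exponential decay}
The argument in this subsection is that of \cite{MM00,LM}. We include it because our solutions are only distributional.

\begin{proposition}\label{expdecay}
In Theorem~\ref{main}, condition \textup{(a)} implies condition \textup{(b)}.
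\end{proposition}
\begin{proof}
Take $X$ and $c_0$ from Proposition~\ref{center}. Put $\kappa:=\sqrt{c_0}/2$ and $\psi(s):=\frac2\pi\arctan e^{\kappa s}$. Then $0<\psi'(s)\le Ce^{\kappa s}$ and $\psi'''\le\kappa^2\psi'$. Fix $t_0\in\R$ and $r>0$, and set
\[
 Y(t):=X(t)+r+\tfrac12c_0(t_0-t),\qquad\dot Y\ge c_0/2.
\]
Since $2|uf(u)-F(u)|\le C_1u^3$, Lemma~\ref{masslaw} gives
\[
 \frac d{dt}\int u^2\psi(x-Y)\le\int\bigl(C_1u-\tfrac14c_0\bigr)u^2\psi'(x-Y).
\]
By \eqref{centerbounds}, the integrand is nonpositive outside a fixed neighborhood of $X(t)$. The right side is therefore at most $Ce^{-\kappa r-\kappa c_0(t_0-t)/2}$.

As $t\to-\infty$, \eqref{centerbounds} and dominated convergence give $\int u^2\psi(x-Y)\to0$. Integrating over $(-\infty,t_0]$, we obtain
\[
 \int_{x\ge X(t_0)+r}u(t_0)^2\le Ce^{-\kappa r}.
\]
On a half-line, $\|u\|_\infty^2\le2\|u\|_2\|u_x\|_2$. Hence $u(t_0,X(t_0)+r)\le Ce^{-\kappa r/4}$. The solution $u(-t,-x)$ satisfies \eqref{centerbounds} with center $-X(-t)$, which gives the same bound on the left.
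\end{proof}

\subsection{Smoothness and relative derivative bounds}
Call $u$ \emph{admissible} if it is a bounded entire solution, $u(t)\in\cC$ for all $t$, and \eqref{loc} holds. It remains to prove Theorem~\ref{main} for admissible solutions. The next lemma compares their derivatives with $u$ itself.

\begin{lemma}\label{regular}
An admissible solution is smooth on $\R^2$, and
\begin{align}
 |x(t)-x(t')|&\le C(1+|t-t'|),\label{drift}\\
 |\partial_x^ku|&\le C_{k,\varepsilon}\,u^{1-\varepsilon}\qquad(k\ge0,\ 0<\varepsilon<1).\label{flat}
\end{align}
\end{lemma}
\begin{proof}
\emph{1. Drift of the center.} By \eqref{loc}, a fixed interval around $x(t)$ carries three quarters of the mass $M>0$. The map $t\mapsto u(t)$ is uniformly continuous in $L^2$. The intervals at times $t$ and $t'$ therefore meet when $|t-t'|$ is less than a fixed number. This proves \eqref{drift}.

\emph{2. Parabolic smoothing.} Translate so that the time under consideration is $0$ and $x(0)=0$. All bounds below are uniform under this translation. Put $b:=a/2$ and $v^\pm:=e^{\pm bx}u$. By \eqref{loc} and \eqref{drift}, the functions $v^\pm$ are bounded in $L^2\cap L^\infty$ and continuous in $L^2$ on $[-2,2]$. Write $f(u)=u\,h(u)$ with $h$ smooth and $h(0)=0$. Then
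\[
 v^\pm_t+(\partial_x\mp b)^3v^\pm=-(\partial_x\mp b)\bigl(h(u)v^\pm\bigr).
\]
The symbol of $S(t):=e^{-t(\partial_x-b)^3}$ has modulus $e^{b^3t-3bt\xi^2}$. Thus $S(t)$ maps $L^2$ into every $H^s$ for $t>0$, and
\[
 \|S(t)(\partial_x-b)\|_{H^s\to H^{s+1/2}}\le Ct^{-3/4}\qquad(0<t\le4).
\]
The equation for $v^-$ has the same property backward in time.

We have $u=\frac12(v^++v^-)\sech bx$. The standard product and composition estimates in $H^s\cap L^\infty$ then give
\[
 \|h(u)v^\pm\|_{H^s}\le C_s\bigl(\|v^+\|_{H^s}+\|v^-\|_{H^s}\bigr)\qquad(s\ge0).
\]
Let $J_n:=[-1-2^{-n},1+2^{-n}]$, and suppose that $v^\pm\in L^\infty(J_n;H^{n/2})$. Apply Duhamel's formula to $v^+$ from the left endpoint of $J_n$, and to $v^-$ from the right endpoint. This gives $v^\pm\in L^\infty(J_{n+1};H^{(n+1)/2})$. By induction, $u\in L^\infty(\R;H^k)$ for every $k$. Smoothness in time follows from the equation.

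\emph{3. Monotone flanks.} If $x$ lies to the right of a maximum point of $u(t)$, then $\sup_{[x,\infty)}u(t)=u(t,x)$. For $N>k$, the Landau--Kolmogorov inequality on this half-line gives
\[
 |\partial_x^ku(t,x)|\le C_N\,u(t,x)^{1-k/N}\|\partial_x^Nu(t)\|_\infty^{k/N}.
\]
On the left flank use $(-\infty,x]$. Taking $N>k/\varepsilon$ proves \eqref{flat}.
\end{proof}
With \eqref{flat} available, division by $u$ causes no difficulty, even where $u$ vanishes.

\section{A Moutard Transformation and an Exact Monotonicity Formula}
In this section $u$ is admissible and $\Omega:=\{u>0\}\subset\R^2$. We keep the notation \eqref{gz} and put
\[
 y:=u_{xx}+f(u),\qquad\tV:=f'(u)+6(\log u)_{xx}.
\]
Thus $u_t=-y_x$.

\subsection{The transformed equation}
Define
\begin{gather*}
 \cL:=\partial_t+\partial_x^3+f'(u)\partial_x,\qquad
 \tL:=\partial_t+\partial_x^3+\tV\partial_x,\\
 \cW[\varphi]:=u_x\varphi_{xx}-u_{xx}\varphi_x.
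\end{gather*}

\begin{lemma}[Moutard transformation]\label{moutard}
On $\Omega$ one has $\tL g=\tL z=0$, and
\begin{equation}\label{wronskian}
 u\,\cW[y]=uu_xz_{xx}+(2u_x^2-uu_{xx})z_x.
\end{equation}
\end{lemma}
\begin{proof}
\emph{1. A conjugation identity.} The equation reads $\cL u=0$. For smooth $\varphi$ the product rule gives
\begin{align}
 \cL(u\varphi)&=u\cL\varphi+3u_x\varphi_{xx}+3u_{xx}\varphi_x,\notag\\
 \cW[u\varphi]&=uu_x\varphi_{xx}+(2u_x^2-uu_{xx})\varphi_x.\label{Wproduct}
\end{align}
Eliminating $\varphi_{xx}$, we find
\begin{equation}\label{conjugation}
 u\,\tL\varphi=\cL(u\varphi)-\frac3u\cW[u\varphi].
\end{equation}
For $\varphi=g$ the product $u\varphi$ is constant, so $\tL g=0$.

\emph{2. The second solution.} Put $\zeta:=uz=uy-u_x^2-2F(u)$. Then
\begin{gather*}
 \zeta_x=uy_x-u_xy,\qquad\zeta_{xx}=uy_{xx}-u_{xx}y,\\
 \zeta_{xxx}=uy_{xxx}-u_{xxx}y+\cW[y].
\end{gather*}
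The first line gives $\cW[\zeta]=u\cW[y]$. Together with \eqref{Wproduct}, this proves \eqref{wronskian}.

Next, $y_t=-y_{xxx}-f'(u)y_x$. Using $f(u)=y-u_{xx}$ and then $y_x=u_{xxx}+f'(u)u_x$, we compute
\begin{align*}
 \zeta_t&=-yy_x-uy_{xxx}-f'(u)uy_x+2u_xy_{xx}+2f(u)y_x\\
 &=yy_x-uy_{xxx}-f'(u)uy_x+2\cW[y]\\
 &=u_{xxx}y-uy_{xxx}-f'(u)\zeta_x+2\cW[y].
\end{align*}
Hence $\cL\zeta=3\cW[y]=3\cW[\zeta]/u$, and \eqref{conjugation} gives $\tL z=0$.
\end{proof}
The transformed potential is unknown and may be large. Only the fact that $g$ and $z$ share it will be used.

\subsection{The monotonicity formula}
Let $\cD:=g_xz^2$ on $\Omega$ and $\cD:=0$ elsewhere. Set $\cF[u(t)]:=\int\cD(t,x)\,dx$.

\begin{proposition}\label{monotone}
One has $|\cD|\le Cu^{1/2}$, so that $\cF[u(t)]$ is bounded. For $t_1<t_2$,
\begin{equation}\label{identity}
 \cF[u(t_1)]-\cF[u(t_2)]=3\iint_{\Omega\cap\{t_1<t<t_2\}}g_{xx}z_x^2\,dx\,dt\ge0.
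\end{equation}
\end{proposition}
\begin{proof}
\emph{1. The local law.} Put $\phi:=g_x$. Differentiating $\tL g=0$ gives
\begin{equation}\label{adjoint}
 \phi_t+\phi_{xxx}+(\tV\phi)_x=0.
\end{equation}
Define
\[
 \cJ:=\phi(2zz_{xx}-z_x^2)-2\phi_xzz_x+(\phi_{xx}+\tV\phi)z^2.
\]
Direct differentiation yields
\[
 \cJ_x=-3\phi_xz_x^2+2\phi z\,(z_{xxx}+\tV z_x)+z^2\bigl(\phi_{xxx}+(\tV\phi)_x\bigr).
\]
By $\tL z=0$ and \eqref{adjoint}, the last two terms add up to $-(\phi z^2)_t$. Therefore
\begin{equation}\label{locallaw}
 \cD_t+\cJ_x=-3g_{xx}z_x^2\qquad\text{on }\Omega.
\end{equation}

\emph{2. Orders of vanishing.} For $j\in\mathbb Z$, let $\cS_j$ consist of the smooth functions $w$ on $\Omega$ such that
\[
 |\partial_x^kw|\le C_{k,\varepsilon}u^{j-\varepsilon}\qquad\text{for all }k\ge0,\ \varepsilon>0.
\]
These spaces are stable under $\partial_x$, and $\cS_i\cS_j\subset\cS_{i+j}$. By \eqref{flat} and the chain rule, $u\in\cS_1$, $g\in\cS_{-1}$, and $h(u)\in\cS_0$ for every smooth $h$. Since $f(s)/s$ and $F(s)/s^2$ are smooth, it follows that
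\[
 \tV\in\cS_0,\qquad y,\ u_t,\ z,\ \cD,\ \cJ,\ g_{xx}z_x^2\in\cS_1.
\]
In particular $\cD$ and $g_{xx}z_x^2$ are $O(u^{1/2})$. By \eqref{loc}, their spatial integrals are bounded uniformly in time.

\emph{3. Integration.} Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $t_1\le t\le t_2$, the function $\chi(u/\delta)$ has compact support in $\Omega$. Multiplying \eqref{locallaw} by it produces the error
\[
 \delta^{-1}\chi'(u/\delta)\,(u_t\cD+u_x\cJ).
\]
The last factor lies in $\cS_2$, so the error is at most $Cu^{1/2}\mathbf1_{\{\delta\le u\le2\delta\}}$. Letting $\delta\downarrow0$, dominated convergence gives the equality in \eqref{identity}. The sign follows from $u(t)\in\cC$.
\end{proof}

\subsection{The case of equality}
Convexity is not assumed to be strict, so the dissipation may also vanish because $g$ is affine on some region. The next lemma shows that this creates no new solutions.

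\begin{lemma}\label{equality}
If $g_{xx}z_x^2=0$ on $\Omega$, then $u$ is a solitary wave and $\cF[u(t)]=0$.
\end{lemma}
\begin{proof}
\emph{1. The Wronskian vanishes.} On the open set $\Omega_1:=\{g_{xx}>0\}$ we have $z_x=0$. By \eqref{wronskian}, $\cW[y]=0$ there.

On an open rectangle in $\Omega\setminus\overline{\Omega_1}$, write $g=\beta(t)x+\beta_0(t)$. At times when $\beta=0$, we have $u_x=u_{xx}=0$, and so $\cW[y]=0$. Suppose that $\beta\ne0$. Then $u_x=-\beta u^2$ and $(\log u)_{xx}=\beta^2u^2$, so $\tL g=0$ becomes
\[
 \dot\beta x+\dot\beta_0+\beta\bigl(f'(u)+6\beta^2u^2\bigr)=0.
\]
Differentiating in $x$ gives
\[
 \dot\beta/\beta^2-12\beta^2u^3=u^2f''(u).
\]
Since $u_x\ne0$, we may use $(t,u)$ as local coordinates. Applying $\partial_t\partial_u$ yields $\beta\dot\beta u^2=0$, so $\dot\beta=0$. Thus $y_x=-u_t=-(\dot\beta_0/\beta)u_x$, and again $\cW[y]=0$. By continuity, $\cW[y]=0$ throughout $\Omega$.

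\emph{2. The profile at a fixed time.} Fix $t$. The set $\{u(t)>0\}$ is an open interval, on which $g$ is convex and tends to $+\infty$ at both ends. It is therefore the union of three consecutive nonempty intervals
\[
 J_-=\{u_x>0\},\qquad J_0=\{u_x=0\},\qquad J_+=\{u_x<0\},
\]
where $J_0$ is compact and may be a point.

On $J_\pm$ we have $(y_x/u_x)_x=\cW[y]/u_x^2=0$. Hence $y=c_\pm u+d_\pm$ with constants $c_\pm,d_\pm$. At the outer end of $J_\pm$ we have $u\to0$, and $y\to0$ by \eqref{flat}. So $d_\pm=0$. On $J_0$ both $u$ and $y$ are constant, and continuity gives $c_-=c_+=:c(t)$. Where $u=0$, \eqref{flat} gives $y=0$. Consequently $y=c(t)u$ on the whole line.

\emph{3. The evolution.} The function $c(t)=M^{-1}\int uy$ is continuous, and $u_t=-c(t)u_x$. Thus $u(t)$ is a translate of $Q:=u(0)$, and $c$ is constant. The profile solves $Q''+f(Q)=cQ$. It is positive, since at a zero $Q'$ would vanish too and ODE uniqueness would give $Q\equiv0$. Its first integral is
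\[
 (Q')^2+2F(Q)=cQ^2.
\]
If $c\le0$, then $|Q'|\le CQ^{3/2}$. This makes $Q^{-1/2}$ Lipschitz, contrary to \eqref{loc}. Hence $c>0$ and $u$ is a solitary wave. The first integral also gives $z=0$, so $\cF[u(t)]=0$.
\end{proof}

\section{Rigidity and Convergence to Solitary Waves}
\subsection{Proof of Theorem~\ref{main}}
\emph{1. Limits at infinite time.} By Proposition~\ref{expdecay}, $u$ is admissible. By Proposition~\ref{monotone}, $\cF[u(t)]$ is bounded and nonincreasing. Let $\cF_\pm$ be its limits as $t\to\pm\infty$. Fix a sign, take $t_n\to\pm\infty$, and put
\[
 u_n(t,x):=u(t_n+t,x(t_n)+x).
\]
By Lemma~\ref{regular}, a subsequence converges in $C^\infty_{\mathrm{loc}}(\R^2)$ to a bounded entire solution $U$.

For each $t$, the centers $x(t_n+t)-x(t_n)$ are bounded by \eqref{drift}. Hence $u_n(t,x)\le C_te^{-a|x|}$, and $U$ satisfies \eqref{loc} with any limit point of these centers. Dominated convergence gives $\int U(t)^2=M>0$, so $U(t)\in\cC$. Thus $U$ is admissible.

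\emph{2. The limits are solitary waves.} Where $U>0$, the density $\cD$ of $u_n$ converges to that of $U$. Where $U=0$, it tends to zero, because it is bounded by $Cu_n^{1/2}$. The same bound justifies dominated convergence, and we obtain
\[
 \cF[U(t)]=\lim_{n\to\infty}\cF[u(t_n+t)]=\cF_\pm\qquad(t\in\R).
\]
Applying \eqref{identity} to $U$ shows that its dissipation vanishes. Lemma~\ref{equality} then gives $\cF_\pm=0$.

\emph{3. Return to the solution.} A monotone function with equal limits at $\pm\infty$ is constant. By \eqref{identity}, $g_{xx}z_x^2=0$ on $\Omega$ for $u$ itself. Lemma~\ref{equality} shows that $u$ is a solitary wave.\qed

\subsection{Proof of Theorem~\ref{asymp}}
\emph{1. A uniform height.} The weak topology is metrizable on bounded subsets of $H^1$, so $\cK$ is weakly compact. It does not contain zero, since $\cK\subset\cC$. Therefore
\[
 \alpha_0:=\inf_{v\in\cK}\|v\|_\infty>0.
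\]

\emph{2. An entire solution through each limit.} Let $v\in\cK$ be the limit along $t_n$. By the Arzel\`a--Ascoli theorem, a subsequence of $u(t_n+t,\rho(t_n)+x)$ converges locally uniformly on $\R^2$. The limit $U$ is a bounded entire solution with $U(0)=v$, and the convergence is also weak in $H^1$ at each time.

Fix $t$. Since $\rho$ is Lipschitz, $\rho(t_n+t)-\rho(t_n)$ converges to some $d$ along a further subsequence. Then $U(t,d+\cdot)\in\cK$. Hence $U(t)\in\cC$ and $\|U(t)\|_\infty\ge\alpha_0$ for every $t$. By Theorem~\ref{main}(a), $U$ is a solitary wave, so $v$ is a soliton profile.

For $f(u)=u^p$ the converse follows from \eqref{strict}.\qed

\subsection{Proof of Corollary~\ref{cor}}
\emph{1. The height is fixed by two integrals.} The function $1/u=(u^{-\gamma})^{1/\gamma}$ is convex, so $u(t)\in\cC$. Let $u(t)$ attain its maximum $\alpha$ at $x_0$, and put $\ell:=4M/\alpha^2$. By Lemma~\ref{tails}, $u(t,x_0\pm\ell)^{-\gamma}\ge2^\gamma\alpha^{-\gamma}$. Convexity of $u(t)^{-\gamma}$ then gives
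\[
 u(t,x_0+s)\le C_\gamma\,\alpha\,(\ell/|s|)^{1/\gamma}\qquad(|s|\ge\ell).
\]
Since $\gamma<1$, the integral $I(t):=\int u(t)$ is finite and $I(t)\le C_\gamma\alpha\ell$. Also $M\le\alpha I(t)$. Thus
\begin{equation}\label{height}
 \frac M{I(t)}\le\|u(t)\|_\infty\le\frac{4C_\gamma M}{I(t)}.
\end{equation}

\emph{2. Conservation and conclusion.} Let $\chi\in C_c^\infty$ equal one near the origin. On a compact subinterval of the lifespan, the equation and $|f(u)|\le Cu^2$ give
\[
 \Bigl|\frac d{dt}\int u\,\chi(x/L)\,dx\Bigr|\le C\bigl(L^{-5/2}+L^{-1}\bigr).
\]
Letting $L\to\infty$ shows that $I(t)$ is constant. By \eqref{height}, $\|u(t)\|_\infty$ is bounded above and away from zero. The upper bound gives $\int F(u)\le CM$, so conservation of energy bounds the $H^1$ norm. Hence $u$ is a bounded entire solution, and Theorem~\ref{main}(a) applies.\qed

\end{document}
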